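\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NA}{\mathcal{B}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Alt}{\mathbb{A}}
\newcommand{\trid}{\triangleright}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title[Nichols algebras of rank two: a short proof]{Groups admitting Nichols algebras with\\ finite root system of rank two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heckenberger and Vendramin determined the non-abelian groups generated by the support of a braid-indecomposable pair of absolutely simple Yetter-Drinfeld modules with finite Weyl groupoid, and showed that both modules have dimension at most six. We give a short proof of their theorem. It uses one commutation rule for skew derivations and two adjacent objects of the Weyl groupoid. No classification of quandles is needed.
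\end{abstract}

\maketitle

\section*{Introduction}

The Weyl groupoid of a tuple of simple Yetter-Drinfeld modules \cite{AHS,HS} is the main tool for classifying finite-dimensional Nichols algebras of such tuples. Its application to pairs $(V,W)$ over non-abelian groups was developed by Heckenberger and Schneider in \cite{I}, where the groups $\Gamma_n$ were introduced. Heckenberger and Vendramin \cite[Thm.~4.5]{II} then proved that only epimorphic images of $\Gamma_2$, $\Gamma_3$, $\Gamma_4$ and of one further group $T$ can occur, and that $\dim V,\dim W\le 6$. Their classification in rank two \cite{HV} starts from this result.

The proof in \cite{II} selects an object of the Weyl groupoid whose Cartan matrix is of finite type, bounds the size of $\supp W$ by six, and examines the possible supports one by one. It depends on the list of small indecomposable quandles \cite{V}, and on isoclinism for the bound on the dimensions. The recent extension to twisted Yetter-Drinfeld modules by Li \cite{Li} also passes through an object of finite type and the same list of five supports.

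Here we reprove the theorem, for arbitrary fields and groups; see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. The main point is to use two objects instead of one. Supports of size five or six have to be excluded only for a Cartan matrix of type $G_2$. In that case one can arrange that the pair $((\ad W)^3(V),W^*)$ has the same Cartan matrix. The elements of the support of $(\ad W)^3(V)$ then commute with each other, and $|\supp W|\le4$ follows in a few lines. There are two further simplifications. The basic restriction on the supports, Proposition~\ref{pro:key}, comes from the observation that most skew derivations preserve both the kernel and the image of $\ad w$. The bound on the dimensions comes from $[G:Z(G)]\le 12$. From the theory of Weyl groupoids we use only the facts which make the groupoid well-defined.

Several ingredients are not new. The strategy of passing to a pair with small Cartan entries, the statement of Proposition~\ref{pro:key} and the resulting bound $|\supp W|\le 2m$ are essentially those of \cite[Prop.~4.3, Prop.~5.5, Cor.~5.7]{II}, and Lemma~\ref{lem:supports}(1) corresponds to \cite[Lemmas~5.13 and~5.15]{II}. Equation~\eqref{eq:delta} is a form of the recursion in \cite[Thm.~1.1]{I}. The patterns in Lemma~\ref{lem:sequences} are known from Wang and Heckenberger \cite[\S4]{WH} and Cuntz \cite[\S2]{C}; our argument is a metric version of the removal of ears from a triangulation. All of these are proved below.

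Section~\ref{sec:prelim} fixes the notation and contains the commutation rule. In Section~\ref{sec:weyl} we choose the object of the Weyl groupoid. In Section~\ref{sec:main} the main theorem is deduced from Theorem~\ref{thm:reduced}, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:complement} is not needed for the main theorem. It shows that the same tools also give the list of five supports in \cite[Thm.~4.4]{II}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\K$ is a field and $G$ is a group. We write $a\trid b=aba^{-1}$, and $G$ acts on its conjugacy classes in this way.

\subsection{The groups $T$ and $\Gamma_n$}
Let $n\ge2$ and let $\mathcal O$ be the conjugacy class of $(123)$ in $\Alt_4$. The groups in question are
\begin{align*}
\Gamma_n&=\langle g,h,\epsilon\mid hg=\epsilon gh,\ g\epsilon=\epsilon^{-1}g,\ h\epsilon=\epsilon h,\ \epsilon^n=1\rangle,\\
T&=\Z\times\langle x_\sigma\ (\sigma\in\mathcal O)\mid x_\sigma x_\tau=x_{\sigma\trid\tau}x_\sigma\rangle .
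\end{align*}

\subsection{Skew derivations}
A Yetter-Drinfeld module over $G$ is a $G$-graded $\K G$-module $V$ with $aV_b\subseteq V_{a\trid b}$ for all $a,b\in G$. Its support is $\supp V=\{b\mid V_b\ne0\}$; this is a conjugacy class if $V$ is simple. The words \emph{degree} and \emph{homogeneous} always refer to the $G$-grading. The braiding is $c(v\otimes v')=bv'\otimes v$ for $v$ of degree $b$.

Let $V,W$ be Yetter-Drinfeld modules, let $\NA=\NA(V\oplus W)$ be the Nichols algebra, and let $\delta:\NA\to(V\oplus W)\otimes\NA$ be the corresponding component of the comultiplication. It is a basic property of Nichols algebras that $\ker\delta=\K1$. For $w\in W_y$ let $E_w=\ad w$, that is, $E_wu=wu-(yu)w$. We put
\[
L_m=(\ad W)^m(V),\qquad L=\bigoplus_{m\ge0}L_m\subseteq\NA .
\]
If $u\in\NA$ has degree $d$ and $\delta(u)=\sum u'\otimes u''$, then
\begin{align*}
\delta(wu)&=w\otimes u+\textstyle\sum yu'\otimes wu'',\\
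\delta((yu)w)&=ydy^{-1}w\otimes yu+\textstyle\sum yu'\otimes(yu'')w,
\end{align*}
and therefore
\begin{equation}\label{eq:delta}
\delta(E_wu)=w\otimes u-ydy^{-1}w\otimes yu+\textstyle\sum yu'\otimes E_wu''.
\end{equation}
For $u\in V$ the last sum vanishes, so $\delta(E_wu)=(\id-c^2)(w\otimes u)$. Hence each of the conditions $(\ad W)(V)\ne0$ and $(\ad V)(W)\ne0$ is equivalent to $c_{W,V}c_{V,W}\ne\id$. Moreover, $\delta(L_m)\subseteq W\otimes L_{m-1}$ for $m\ge1$, by induction.

For $p\in\supp W$ let $F_p$ be the space of linear forms on $V\oplus W$ which vanish on $V$ and on all $W_q$ with $q\ne p$. For $f\in F_p$ let $\partial_f=(f\otimes\id)\delta$. This operator annihilates $L_0$, maps $L_m$ to $L_{m-1}$, and changes the degree $d$ to $p^{-1}d$. If $m\ge1$, no non-zero element of $L_m$ is annihilated by all these operators. By \eqref{eq:delta},
\begin{equation}\label{eq:rule}
\partial_fE_wu=E_w\partial_{f\circ y}u+f(w)u-f(ydy^{-1}w)\,yu .
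\end{equation}
Note that $ydy^{-1}w$ has degree $yd\trid y$.

\begin{lem}\label{lem:rule}
Let $0\ne w\in W_y$ and let $u\in L$ have degree $d$.
\begin{enumerate}
\item If $yd\ne dy$, then $\partial_fE_wu\in u+E_wL$ for some $f\in F_y$.
\item If $f\in F_p$ and $y\notin\{p,d^{-1}\trid p\}$, then $E_w\partial_fu=\partial_{f'}E_wu$ for some $f'\in F_{y\trid p}$.
\item If $f\in F_p$, $y\notin\{p,d^{-1}\trid p\}$ and $u\in E_wL$, then $\partial_fu\in E_wL$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $f$ with $f(w)=1$. The last term of \eqref{eq:rule} vanishes since $yd\trid y\ne y$.

(2) Apply \eqref{eq:rule} to $f'=f\circ y^{-1}$. The last two terms vanish since $y\trid p\notin\{y,yd\trid y\}$.

(3) Write $u=E_w\tilde u$ with $\tilde u\in L$ of degree $y^{-1}d$, and apply \eqref{eq:rule} to $\tilde u$. The last two terms vanish since $p\notin\{y,d\trid y\}$.
\end{proof}

\section{Weyl groupoids of rank two}\label{sec:weyl}

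\begin{lem}\label{lem:sequences}
Let $(c_i)_{i\in\Z}$ be positive integers, and let $(\beta_i)_{i\in\Z}$ be a sequence in $\mathbb R^2$ with finitely many values. Suppose that, for all $i$, the vectors $\beta_i,\beta_{i+1}$ are linearly independent and $\beta_{i-1}+\beta_{i+1}=c_i\beta_i$. Then one of $(1,1)$, $(1,2)$, $(2,1)$, $(1,3,1)$ occurs as a block of consecutive terms of $(c_i)$.
\end{lem}

\begin{proof}
Suppose not. Among the indices $i$ with $c_i\ge2$, choose one for which the Euclidean length $|\beta_i|$ is maximal. For each sign put
\[
\gamma_\pm=\begin{cases}\beta_{i\pm1}&\text{if }c_{i\pm1}\ge2,\\
\beta_{i\pm2}=\beta_{i\pm1}-\beta_i&\text{if }c_{i\pm1}=1.\end{cases}
\]
In the second case $c_{i\pm2}\ge2$. Thus $|\gamma_\pm|\le|\beta_i|$ in both cases. As $\gamma_\pm$ is not parallel to $\beta_i$, we get $(\gamma_\pm,\beta_i)<|\beta_i|^2$. On the other hand $\gamma_-+\gamma_+=(c_i-e)\beta_i$, where $e$ is the number of ones among $c_{i-1},c_{i+1}$. The absence of the four blocks gives $c_i-e\ge2$, a contradiction.
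\end{proof}

Let $M=(M_1,M_2)$ be a pair of finite-dimensional simple Yetter-Drinfeld modules over $G$, and let $\{i,j\}=\{1,2\}$. The Cartan matrix of $M$ has the entries $a^M_{ii}=2$ and $a^M_{ij}=-\max\{m\mid(\ad M_i)^m(M_j)\ne0\}$. The reflection $R_i(M)$ has $M_i^*$ in place $i$ and $(\ad M_i)^{-a^M_{ij}}(M_j)$ in place $j$. One says that $M$ \emph{admits all reflections} if these maxima exist for $M$ and all its iterated reflections. In that case, by \cite[Thm.~3.12]{AHS} and \cite[Thms.~6.10 and~7.2]{HS}, $R_i(M)$ is again a pair of finite-dimensional simple modules, and
\[
R_i^2(M)\simeq M,\qquad a_{ij}^{R_i(M)}=a_{ij}^M .
\]
The objects of the Weyl groupoid $\mathcal W(M)$ are the isomorphism classes of the iterated reflections $N$ of $M$. Its morphisms are the composites of the maps $s_i^N:N\to R_i(N)$, where $s_i^N\in\mathrm{GL}(\Z\alpha_1\oplus\Z\alpha_2)$ is given by $s_i^N(\alpha_k)=\alpha_k-a_{ik}^N\alpha_i$.

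We call a pair $N$ admitting all reflections \emph{reduced} if $a_{12}^N=-1$ and
\begin{itemize}
\item either $a_{21}^N\in\{-1,-2\}$,
\item or $a_{21}^N=-3$, and $R_2(N)$ has the same Cartan matrix as $N$.
\end{itemize}

\begin{cor}\label{cor:reduced}
Suppose that $M$ admits all reflections, $\mathcal W(M)$ is finite, $a_{12}^M\ne0$, and the supports of $M_1$ and $M_2$ generate $G$. Then some iterated reflection of $M$ is reduced, up to the order of its two entries, and its supports generate $G$.
\end{cor}

\begin{proof}
We read the indices of $R_i$, $s_i$, $a_{ij}$ and $\alpha_i$ modulo $2$. For $i\in\Z$ define objects $P_i$ and morphisms $\omega_i:P_i\to P_0$ by
\[
P_0=M,\quad P_i=R_i(P_{i-1}),\qquad \omega_0=\id,\quad\omega_i=\omega_{i-1}s_i^{P_i}.
\]
Let $c_i=-a_{i,i+1}^{P_i}$. The off-diagonal Cartan entries of $P_i$ are $-c_i$ and $-c_{i+1}$. If one of them is zero then so is the other, and hence all $c_i$ are positive. The vectors $\beta_i=\omega_{i-1}(\alpha_i)=-\omega_i(\alpha_i)$ take finitely many values, consecutive ones form a basis, and
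\[
\beta_{i+1}=\omega_{i-1}(\alpha_{i-1}+c_i\alpha_i)=-\beta_{i-1}+c_i\beta_i .
\]
Each of the four blocks in Lemma~\ref{lem:sequences} now yields a reduced pair.

The subgroup generated by the supports of $R_i(M)$ is normal, contains $\supp M_i$, and meets the conjugacy class $\supp M_j$. So it equals $G$, and the last claim follows by induction.
\end{proof}

\section{Nichols algebras over groups}\label{sec:main}

\begin{lem}\label{lem:dim}
Let $G$ be non-abelian with $[G:Z(G)]\le12$. Then $\dim U\le6$ for every finite-dimensional absolutely simple Yetter-Drinfeld module $U$ over $G$.
\end{lem}

\begin{proof}
Extend scalars to the algebraic closure and let $z\in\supp U$. There is an abelian subgroup $B\supsetneq Z(G)$ containing $z$, and $B$ has a common eigenvector $u\in U_z$. Then $\K Gu$ is a Yetter-Drinfeld submodule, so $\dim U=\dim\K Gu\le[G:B]\le6$.
\end{proof}

\begin{thm}\label{thm:reduced}
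Let $G$ be a non-abelian group generated by the supports of a reduced pair $(V,W)$. Then $G$ is an epimorphic image of $\Gamma_2$, $\Gamma_3$, $\Gamma_4$ or $T$, and $[G:Z(G)]\le12$.
\end{thm}

We postpone the proof to Section~\ref{sec:proof} and first derive the main results of \cite{II}.

\begin{thm}[Heckenberger and Vendramin]\label{thm:main}
Let $V,W$ be finite-dimensional absolutely simple Yetter-Drinfeld modules over a non-abelian group $G$ such that $\supp(V\oplus W)$ generates $G$ and $c_{W,V}c_{V,W}\ne\id$. Suppose that $(V,W)$ admits all reflections and has a finite Weyl groupoid. Then $G$ is an epimorphic image of $\Gamma_2$, $\Gamma_3$, $\Gamma_4$ or $T$, and $\dim V,\dim W\le6$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:reduced}, Theorem~\ref{thm:reduced} applies to $G$. Lemma~\ref{lem:dim} then applies to $V$ and to $W$.
\end{proof}

\begin{cor}\label{cor:main}
Theorem~\ref{thm:main} remains true if the assumptions on reflections and on the Weyl groupoid are replaced by $\dim\NA(V\oplus W)<\infty$.
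\end{cor}

\begin{proof}
A pair with finite-dimensional Nichols algebra admits all reflections and has a finite Weyl groupoid \cite[Cor.~3.18, Prop.~3.23]{AHS}.
\end{proof}

\section{Proof of Theorem \ref{thm:reduced}}\label{sec:proof}

\subsection{General considerations}
Let $V,W$ be arbitrary Yetter-Drinfeld modules over $G$, and put $X=\supp V$ and $Y=\supp W$. We call a tuple $t=(p_1,\dots,p_m,x)\in Y^m\times X$ a \emph{chain of length $m$} if there are a homogeneous $u_0\in L_m$ and forms $f_i\in F_{p_i}$ such that the elements $u_i=\partial_{f_i}u_{i-1}$ satisfy $0\ne u_m\in V_x$. Chains of length $m$ exist whenever $L_m\ne0$. The degree of $u_i$ is $d_i=p_{i+1}\cdots p_mx$. We put
\[
q_i=d_{i-1}^{-1}\trid p_i=d_i^{-1}\trid p_i,\qquad S(t)=\{p_1,\dots,p_m,q_1,\dots,q_m\}.
\]

\begin{pro}\label{pro:key}
Suppose that $L_{m+1}=0$, and let $t=(p_1,\dots,p_m,x)$ be a chain. Then every $y\in Y\setminus S(t)$ commutes with $p_1,\dots,p_m$ and $x$.
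\end{pro}

\begin{proof}
Let $0\ne w\in W_y$. Since $E_wu_0=0$, Lemma~\ref{lem:rule}(2) gives $E_wu_i=0$ for all $i$. Since $u_m\notin E_wL$, Lemma~\ref{lem:rule}(3) gives $u_i\notin E_wL$ for all $i$. By Lemma~\ref{lem:rule}(1), $y$ commutes with $d_0,\dots,d_m$. Finally, $x=d_m$ and $p_i=d_{i-1}d_i^{-1}$.
\end{proof}

From now on we assume that
\begin{equation}\label{eq:H}
\begin{gathered}
\text{$G$ is non-abelian, $X$ and $Y$ are conjugacy classes, $G=\langle X\cup Y\rangle$,}\\
(\ad V)(W)\ne0,\qquad(\ad V)^2(W)=0,\qquad(\ad W)^4(V)=0.
\end{gathered}
\end{equation}
This holds in the situation of Theorem~\ref{thm:reduced}. Let $m\in\{1,2,3\}$ be maximal with $L_m\ne0$, and let $A$ be the normal subgroup $\langle X\rangle$.

\begin{lem}\label{lem:supports}\
\begin{enumerate}
\item $A$ is abelian, and each $y\in Y$ moves at most two elements of $X$.
\item $Y=S(t)$ for every chain $t$ of length $m$. In particular, $|Y|\le2m$.
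\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Proposition~\ref{pro:key} to a chain of length one, with $V$ and $W$ interchanged. We obtain $x\in X$ and $y\in Y$ which fix $X\setminus\{x,y^{-1}\trid x\}$ pointwise. As $x$ also fixes itself, it acts trivially on $X$. The claims follow by conjugation.

(2) Let $t=(p_1,\dots,p_m,x)$ and $H=\langle p_1,\dots,p_m,x\rangle$. Since $G=\langle Y\rangle A$, part (1) gives $X=\langle Y\rangle\trid x$, and so $G=\langle x,Y\rangle$. The elements of $S(t)$ lie in $H$, and those of $Y\setminus S(t)$ centralize $H$ by Proposition~\ref{pro:key}. Hence $H$ is normal. It meets both $X$ and $Y$, so $H=G$. Thus any element of $Y\setminus S(t)$ is central. Being conjugate to $p_1$, it would equal $p_1\in S(t)$, which is absurd.
\end{proof}

By (1), $X$ commutes with $Y$ if and only if $X$ consists of one central element.

\subsection{Commuting supports}

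\begin{lem}\label{lem:comm}
If $X=\{x\}$ is central and $|Y|\le4$, then $G$ is an epimorphic image of $\Gamma_3$ or $T$, and $G/Z(G)$ is isomorphic to $\Sym_3$ or $\Alt_4$.
\end{lem}

\begin{proof}
The non-trivial group $\bar G=G/Z(G)$ acts faithfully and transitively on $Y$. It is generated by the conjugacy class $\{\bar y\mid y\in Y\}$, and $\bar y$ fixes $y$. Hence the $\bar y$ are $3$-cycles or transpositions, and $|Y|\ge3$.

If they are $3$-cycles, then $|Y|=4$ and $\bar G=\Alt_4$. For a suitable numbering of $Y$, the map $y\mapsto\bar y$ is a bijection $Y\to\mathcal O$ preserving $\trid$. Sending $x_{\bar y}$ to $y$ and $1\in\Z$ to $x$ defines an epimorphism $T\to G$.

If they are transpositions, then $\bar G$ is the full symmetric group. As $\Sym_4$ has six transpositions, $|Y|=3$. Let $a,b\in Y$ be distinct and put $\epsilon=ba^{-1}$. Since $a^2$ is central, $a^2=b^2$, and so $a\trid\epsilon=\epsilon^{-1}$. Further, $\epsilon^{-1}a=a\trid b=b\trid a=\epsilon^2a$, whence $\epsilon^3=1$. Thus $g\mapsto a$, $h\mapsto\epsilon^{-1}x$, $\epsilon\mapsto\epsilon$ defines an epimorphism $\Gamma_3\to G$.
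\end{proof}

\subsection{Non-commuting supports}

\begin{lem}\label{lem:noncomm}
Let $x\in X$ and $y\in Y$ with $\epsilon=xyx^{-1}y^{-1}\ne1$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $X=\{x,\epsilon^{-1}x\}$, $Y=\langle\epsilon\rangle y$ and $y\trid\epsilon=\epsilon^{-1}$. Moreover, with $n=|Y|\ge2$, the group $G$ is an epimorphic image of $\Gamma_n$ and $[G:Z(G)]\le2n$.
\item[(b)] $|Y|=6$, and $Y$ consists of three $A$-orbits. The action on these orbits is an epimorphism $\pi:G\to\Sym_3$ which is trivial on $X$ and maps the elements of $Y$ to transpositions.
\end{enumerate}
\end{lem}

\begin{proof}
The group $G$ permutes the $A$-orbits in $Y$ transitively. They have a common size, which is at least two, so there are at most three of them. The elements of $X$ stabilize all orbits, and each element of $Y$ stabilizes its own. As $X\cup Y$ generates $G$, there cannot be exactly two orbits. If there are three, the mutually conjugate elements of $Y$ must act as transpositions, and (b) holds.

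Suppose that $Y=A\trid y$. Then $Y\subseteq Ay$, so $G=\langle y\rangle A$. By Lemma~\ref{lem:supports}(1), $X$ consists of $x$ and $y\trid x=\epsilon^{-1}x$, and $y$ interchanges these two elements. Hence $A=\langle x,\epsilon\rangle$ and $y\trid\epsilon=\epsilon^{-1}$. From $x\trid y=\epsilon y$ and $\epsilon\trid y=\epsilon^2y$ we get $Y=\langle\epsilon\rangle y$. So $\epsilon$ has order $n$, and $g\mapsto y$, $h\mapsto x$, $\epsilon\mapsto\epsilon$ defines an epimorphism $\Gamma_n\to G$. The elements $x^n$, $y^2$ and $x(y\trid x)$ commute with $x$ and $y$. Therefore $G/Z(G)$ is a quotient of the dihedral group of order $2n$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:reduced}}
By Lemmas~\ref{lem:comm} and~\ref{lem:noncomm} it is enough to show that $|Y|\le4$. For $m\le2$ this is Lemma~\ref{lem:supports}(2).

Let $m=3$ and $X'=\supp L_3$. Then the reflected pair $(L_3,W^*)$ is also reduced and satisfies \eqref{eq:H}. By Lemma~\ref{lem:supports}(1), \emph{the elements of $X'$ commute with each other}. Choose a chain $t$ of length three. Then $d_0\in X'$, and $d_0$ is a product of three elements of $Y$ and one element of $X$.

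If $X$ and $X'$ are both central, then $q_3=p_3$ and $q_1=p_1$. Thus $|Y|=|S(t)|\le4$.

Otherwise we may assume that $X$ is not central, because the two pairs are reflections of each other and $|\supp W^*|=|Y|$. We apply Lemma~\ref{lem:noncomm}. In case (b), $\pi(d_0)$ is odd. So $\pi(X')$ is the class of transpositions of $\Sym_3$, and these do not commute, a contradiction. In case (a) we have $d_0\in Ay^3$, and hence
\[
x\trid d_0=\epsilon d_0,\qquad d_0\trid\epsilon=\epsilon^{-1}.
\]
Since $d_0$ commutes with $x\trid d_0\in X'$, it follows that $\epsilon^2=1$, that is, $|Y|=2$. \qed

\section{A complement}\label{sec:complement}

The proof of Theorem~\ref{thm:main} is complete. If no reflections are available, one can still obtain $|Y|\le4$ by constructing particular chains. We keep the notation of Section~\ref{sec:proof}.

\begin{lem}\label{lem:insert}
Let $t=(p_1,\dots,p_l,x)$ be a chain and let $0\le i\le l$. If $y\in Y\setminus S(t)$ does not commute with $d_i$, then $(y\trid p_1,\dots,y\trid p_i,y,p_{i+1},\dots,p_l,x)$ is a chain.
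\end{lem}

\begin{proof}
Let $0\ne w\in W_y$ and start from $E_wu_0$. By Lemma~\ref{lem:rule}(2), suitable forms in $F_{y\trid p_1},\dots,F_{y\trid p_i}$ lead to $E_wu_i$. By Lemma~\ref{lem:rule}(1), a form in $F_y$ then leads into $u_i+E_wL$. By Lemma~\ref{lem:rule}(3), the forms $f_{i+1},\dots,f_l$ lead from there into $(u_l+E_wL)\cap L_0=\{u_l\}$.
\end{proof}

\begin{thm}[{\cite[Thm.~4.4]{II}}]
Assume \eqref{eq:H}. Then the quandle $(X\cup Y,\trid)$ is isomorphic to $g^{\Gamma_n}\cup h^{\Gamma_n}$ with $n\in\{2,3,4\}$, or it arises from $(12)^{\Sym_3}$ or $(123)^{\Alt_4}$ by adjoining a central element. Accordingly, $G$ is an epimorphic image of $\Gamma_n$, $\Gamma_3$ or $T$.
\end{thm}

\begin{proof}
If $|Y|\le4$, the quandle and the epimorphism were found in the proofs of Lemmas~\ref{lem:comm} and~\ref{lem:noncomm}. Suppose that $|Y|\ge5$, so that $m=3$.

First let $X=\{x\}$ be central. Then $q_3=p_3$, so $|Y|=5$. Take a chain $(a,x)$ and $b\in Y$ with $ab\ne ba$. By Lemma~\ref{lem:insert}, $(b,a,x)$ is a chain, and $S(b,a,x)=\{b,a,a^{-1}\trid b\}$. The element $r=b\trid a$ satisfies $(bax)^{-1}\trid r=a\ne r$. If $r\ne a^{-1}\trid b$, then $(r,b,a,x)$ is a chain and $Y=\{r,b,a,a^{-1}\trid b\}$, which is impossible. Hence $aba=bab$, so $a$ commutes with $(ab)^3$ but not with $ab$. The order of the transitive group $G/Z(G)\subseteq\Sym_5$ is thus divisible by $15$, and this group is $\Alt_5$ or $\Sym_5$. Its point stabilizers have trivial center. But $\bar a\ne1$ is central in the stabilizer of $a$, a contradiction.

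Now let $X$ be non-central. Suppose that $x\in X$ and $a,b\in Y$ are pairwise non-commuting and that $b\ne x^{\pm1}\trid a$. As in \cite[Cor.~5.10]{II}, we start from the chain $(x)$ and insert $a$, $b$, $a$ in turn, always with $i=l$. Lemma~\ref{lem:insert} yields the chains $(a,x)$, $(b\trid a,b,x)$ and $(ab\trid a,a\trid b,a,x)$. Therefore
\begin{equation}\label{eq:five}
Y=\{ab\trid a,\ a\trid b,\ a,\ x^{-1}\trid a,\ x^{-1}\trid b\}.
\end{equation}

In case (a) of Lemma~\ref{lem:noncomm} we have $n\in\{5,6\}$. The elements $y_j=\epsilon^jy$ satisfy $y_i\trid y_j=y_{2i-j}$ and $x\trid y_j=y_{j+1}$. Take $a=y_0$ and $b=y_2$. The right-hand side of \eqref{eq:five} is $\{y_{-4},y_{-2},y_0,y_{-1},y_1\}$, which misses $y_{-3}$.

In case (b) let $a\in Y$ act on $X$ as the transposition $(x\;x')$. The whole orbit $A\trid a$ acts in the same way. If all other elements of $Y$ fixed $x$ and $x'$, then $\{x,x'\}$ would be $G$-stable and hence equal to $X$. These elements would then act trivially on $X$, although they are conjugate to $a$. So we may assume that some $b\in Y\setminus(A\trid a)$ moves $x$. The transpositions $\pi(a)$ and $\pi(b)$ have different fixed points, so $ab\ne ba$. Now \eqref{eq:five} contradicts $|Y|=6$.
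\end{proof}

\end{document}
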